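\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\sF}{\mathcal{F}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\begin{document}
\title[Counting quartic del Pezzo surfaces]{Elementary counts in a family of del Pezzo surfaces of degree four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G12 (primary), 11G35, 11D09, 14G05 (secondary)}

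\begin{abstract}
We give short proofs of the theorems of Mitankin and Salgado on Brauer groups, the Hasse principle and weak approximation in a family of quartic del Pezzo surfaces over $\QQ$. The counting needs only linear equations, M\"obius inversion and the divisor bound. It also lowers their exponent $9/2$ to $4+\varepsilon$ and corrects two leading constants.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X\subset\PP^4_\QQ$ be a smooth intersection of two quadrics, that is, a del Pezzo surface of degree four. It \emph{fails the Hasse principle} if it has an adelic point but no rational point. It \emph{satisfies weak approximation} if $X(\QQ)$ is non-empty and dense in $X(\bfA_\QQ)$. Both properties are constrained by the Brauer group. For $\alpha\in\Br X$, the function $(x_v)\mapsto\sum_v\inv_v\alpha(x_v)$ is locally constant on $X(\bfA_\QQ)$ and vanishes on $X(\QQ)$. The common zero set of these functions is the Brauer--Manin set $X(\bfA_\QQ)^{\Br}$.

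How often this constraint matters in a family has been studied in general by Bright, Browning and Loughran \cite{BBL16} and by Bright \cite{Bri18}. Jahnel and Schindler \cite{JS15} treated quartic del Pezzo surfaces of Birch--Swinnerton-Dyer type. Mitankin and Salgado \cite{MS20} obtained power savings for the surfaces
\begin{equation}\label{eq:X}
X_\bfa:\qquad x_0x_1=x_2x_3,\qquad a_0x_0^2+a_1x_1^2+a_2x_2^2+a_3x_3^2+a_4x_4^2=0,
\end{equation}
whose geometry they explored further in \cite{MS21}. Our purpose is to reprove all four theorems of \cite{MS20} by simpler means. We know of no proofs of them other than the original ones.

Put $d=a_0a_1-a_2a_3$ and $\Delta=a_0a_1a_2a_3a_4d$. The smooth surfaces \eqref{eq:X} are those with $\Delta\ne0$. As in \cite{MS20}, they are counted through their coefficient vectors, which range over
\[
\sF(B)=\{\bfa\in\ZZ^5:\ \gcd(a_0,\dots,a_4)=1,\ \Delta\neq0,\ \max_i|a_i|\le B\}.
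\]
Let $\sigma_p$ be the proportion of $\bfa\in\ZZ_p^5$ for which $X_\bfa$ is smooth and has a $\QQ_p$-point. Define $\sigma_\infty$ likewise, using $[-1,1]^5$ and real points.

\begin{theorem}\label{thm:local}
The product $\sigma=\sigma_\infty\prod_p\sigma_p$ is positive, and as $B\to\infty$,
\[
\#\{\bfa\in\sF(B):X_\bfa(\bfA_\QQ)\ne\emptyset\}\sim\frac{32\sigma}{\zeta(5)}B^5.
\]
\end{theorem}

The factors other than $\sigma_2$ are evaluated in Proposition~\ref{prop:densities}. The central result sorts these surfaces by their Brauer groups. Let $N_j(B)$ count the $\bfa\in\sF(B)$ such that $X_\bfa(\bfA_\QQ)\ne\emptyset$ and $\Br X_\bfa/\Br\QQ$ has order $j$.

\begin{theorem}\label{thm:Br}
As $B\to\infty$,
\begin{gather*}
B^3\log B\ll N_1(B)\ll B^3(\log B)^4,\\
N_2(B)\sim\frac{32\sigma}{\zeta(5)}B^5,\qquad
N_4(B)=\frac{60}{\pi^2\zeta(3)}B^3+O(B^{5/2}).
\end{gather*}
\end{theorem}

The last two theorems say that a typical surface with an adelic point has a rational point but fails weak approximation.

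\begin{theorem}\label{thm:HP}
For every $\varepsilon>0$,
\[
\#\{\bfa\in\sF(B):X_\bfa\text{ fails the Hasse principle}\}\ll_\varepsilon B^{4+\varepsilon}.
\]
\end{theorem}

\begin{theorem}\label{thm:WA}
For every $\varepsilon>0$,
\[
\#\{\bfa\in\sF(B):X_\bfa\text{ satisfies weak approximation}\}\ll_\varepsilon B^{4+\varepsilon}.
\]
\end{theorem}

In \cite{MS20} the lower bound for $N_1(B)$ is $B^3$, the error term for $N_4(B)$ has an extra factor $(\log B)^2$, and the last two bounds are $B^{9/2}$. Two constants in the arXiv text, to which we always refer, need correction. The constant for $N_4(B)$ is printed as $60/\pi^2$, which is its value when imprimitive vectors are also counted (Section~\ref{sec:four}). The values of $\sigma_p$ given there also differ from ours (Remark~\ref{rem:densities}).

Three changes account for most of the simplification.

First, $N_1(B)$ is governed by the condition that $|a_0a_4d|$ is a square. Once $\gcd(a_0,a_2)$ is removed, prescribing $d$ is a linear equation in $a_1,a_3$, and the trivial bound for its solutions already gives $B^3(\log B)^4$. This replaces a dyadic decomposition in ten variables, a lattice point estimate of Heath-Brown \cite{HB84} and the resulting gcd sums. For the lower bound, an explicit family replaces the theorem of Duke, Rudnick and Sarnak \cite{DRS93}.

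Second, following \cite{BBL16,Bri18,MS20}, we prove Theorems~\ref{thm:HP} and~\ref{thm:WA} by finding a prime at which a Brauer class takes two values. Mitankin and Salgado use a prime dividing $a_4$, where one must control a quadratic character along a curve of genus one. We use a prime dividing $d$. There it is enough to know that a non-degenerate binary quadratic form over $\FF_p$ represents every non-zero element, and the divisor bound disposes of the surfaces with no such prime.

Third, Theorem~\ref{thm:local} follows from a direct count of residue classes, without the general theorem of \cite{BBL16}.

Beyond textbook facts we quote two results on conic bundles: the description \eqref{eq:Br} of their Brauer groups, and the theorem of Colliot-Th\'el\`ene and Salberger stated in Section~\ref{sec:BM}. The proofs in \cite{MS20} rest on the same two inputs, and the second is needed only for Theorem~\ref{thm:HP}. No result of \cite{MS20} is assumed.

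Section~\ref{sec:Brauer} determines the Brauer group and Section~\ref{sec:local} treats local points. Theorem~\ref{thm:local} is proved in Section~\ref{sec:sieve}, Theorem~\ref{thm:Br} in Sections~\ref{sec:four} and~\ref{sec:one}, and Theorems~\ref{thm:HP} and~\ref{thm:WA} in Section~\ref{sec:BM}.

\subsection*{Notation}
For an integer $n\ne0$, let $\kappa(n)$ be the positive squarefree integer such that $|n|/\kappa(n)$ is a square. We write $\Br X/\Br\QQ$ for the quotient by the image of $\Br\QQ$. A \emph{symmetry} is a permutation of $0,1,2,3$ preserving the partition $\{0,1\}\cup\{2,3\}$. The symmetries are transitive on these four indices, and they preserve $|d|$ and the isomorphism class of $X_\bfa$.

\section{The Brauer group}\label{sec:Brauer}

The results of this section are those of \cite[\S2]{MS20}, and we include their proofs. Since $a_4\neq0$, the matrix
$\left(\begin{smallmatrix}x_0&x_3\\x_2&x_1\end{smallmatrix}\right)$
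has rank one at every point of $X_\bfa$. Every point can therefore be written $(sx:ty:tx:sy:z)$, and $(s:t)$ defines a morphism $X_\bfa\to\PP^1$. Its fibres are the conics
\begin{equation}\label{eq:conic}
fx^2+gy^2+a_4z^2=0,\qquad f=a_0s^2+a_2t^2,\quad g=a_3s^2+a_1t^2.
\end{equation}
The identities
\begin{equation}\label{eq:fg}
a_0g-a_3f=dt^2,\qquad a_1f-a_2g=ds^2
\end{equation}
show that $f$ and $g$ have no common zero, so there are four singular geometric fibres. They also show that the fibre over a zero of $f$, respectively $g$, splits into two lines on adjoining a square root of
\[
\gamma_f=-a_0a_4d,\qquad\text{respectively}\qquad\gamma_g=-a_1a_4d.
\]

We use the following standard consequence of Faddeev's exact sequence \cite[\S11.3]{CTS21}. Let $X\to\PP^1_\QQ$ be a smooth projective conic bundle surface. Let $S$ be the set of closed points $P$ whose fibre is a pair of lines conjugate over a quadratic field extension $\QQ(P)(\sqrt{\gamma_P})$ of $\QQ(P)$. Then
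\begin{equation}\label{eq:Br}
\Br X/\Br\QQ\simeq V/\langle S\rangle,\qquad
V=\Big\{U\subset S:\prod_{P\in U}N_{\QQ(P)/\QQ}(\gamma_P)\in\QQ^{*2}\Big\},
\end{equation}
where $V$ is a group under symmetric difference.

\begin{proposition}\label{prop:Br}
The group $\Br X_\bfa/\Br\QQ$ is
\begin{enumerate}
\item[(i)] trivial if one of $-a_0a_4d$, $-a_1a_4d$, $a_2a_4d$, $a_3a_4d$ is a square;
\item[(ii)] $(\ZZ/2\ZZ)^2$ if $a_0,a_1,-a_2,-a_3$ agree modulo squares and $-a_0a_4d$ is not a square;
\item[(iii)] $\ZZ/2\ZZ$ otherwise.
\end{enumerate}
In case \textup{(ii)}, $X_\bfa$ has the rational point $(1:0:\sqrt{-a_0/a_2}:0:0)$.
\end{proposition}

\begin{proof}
Write $S=S_f\sqcup S_g$ according to which form vanishes. The set $S_f$ is empty exactly when $\gamma_f$ is a square in $\QQ(\sqrt{-a_0a_2})$, that is, when $-a_0a_4d$ or $a_2a_4d$ is a rational square. Otherwise it is either one quadratic point, contributing the norm $\gamma_f^2$, or two rational points, each contributing the non-square $\gamma_f$. The analogous statements hold for $S_g$. Thus $S_f,S_g\in V$.

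An element of $V$ outside $\langle S_f,S_g\rangle$ must consist of one rational point of $S_f$ and one of $S_g$, with $\gamma_f\gamma_g$ a square. Such an element exists exactly in case (ii), and then $V$ consists of the eight even subsets of a set of size four. In all other cases $V=\langle S_f,S_g\rangle$. The quotient by $\langle S\rangle$ is then trivial if $S_f$ or $S_g$ is empty, and has order two if neither is.
\end{proof}

\subsection{An explicit class}
Consider the quaternion algebra
\begin{equation}\label{eq:alpha}
\alpha=(f/t^2,\gamma_f)\in\Br\QQ(X_\bfa).
\end{equation}
Its residue along a prime divisor $D$ is $\gamma_f^{\ord_D(f/t^2)}\in\QQ(D)^*/\QQ(D)^{*2}$. The exponent is even unless $D$ lies over a zero of $f$, and then $\gamma_f$ is a square in $\QQ(D)$. So all residues vanish, and $\alpha\in\Br X_\bfa$ by purity.

\section{Points over local fields}\label{sec:local}

\subsection{Sufficient conditions for solubility}
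Setting three coordinates equal to zero shows that, for any place $v$ and any $i\le3$,
\begin{equation}\label{eq:easy}
-a_ia_4\in\QQ_v^{*2}\quad\Longrightarrow\quad X_\bfa(\QQ_v)\ne\emptyset.
\end{equation}
Hence every $\sigma_p$ is positive. Also $X_\bfa(\RR)$ is empty exactly when the five coefficients have the same sign, so $\sigma_\infty=15/16$.

\begin{lemma}\label{lem:local}
Let $p$ be odd and let $\bfa\in\ZZ_p^5$ with $\Delta\ne0$. If $X_\bfa(\QQ_p)=\emptyset$, then $p$ divides two of the $a_i$, or it divides both $a_4$ and $d$.
\end{lemma}

\begin{proof}
Suppose that neither conclusion holds. If $p\nmid a_4$, one of the conics \eqref{eq:conic} over $(1:0)$ and $(0:1)$ has unit coefficients. If $p\mid a_4$, then $fg$ has four distinct zeros modulo $p$, so the curve $fx^2+gy^2=0$ cut out by $z=0$ has smooth reduction of genus one. In both cases the reduced curve has an $\FF_p$-point by the Hasse--Weil bound, and Hensel's lemma lifts it.
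\end{proof}

\subsection{Values of the densities}
This subsection only makes the constant $\sigma$ more explicit. The proofs of the four theorems do not use it.

\begin{proposition}\label{prop:densities}
For an odd prime $p$ and $q=1/p$,
\[
\sigma_p=1-\frac{q^2(1+3q+5q^2+3q^3+3q^5+q^7)}{4(1+q)^4(1+q^2)^3}
=1-\frac1{4p^2}+\frac1{4p^3}+O\Big(\frac1{p^4}\Big).
\]
\end{proposition}

\begin{proof}
Write $a_i=p^{v_i}u_i$ with $u_i$ a unit, and put $\delta=v_0+v_1-v_2-v_3$. A substitution $x_i=p^{n_i}y_i$ with $n_0+n_1=n_2+n_3$ preserves the first equation of \eqref{eq:X}. It replaces the $v_i$ by arbitrary integers $w_i\equiv v_i\bmod2$ subject to $w_0+w_1-w_2-w_3=\delta$. Call $I\subset\{0,\dots,4\}$ \emph{attained} if it is the set of indices where some such $(w_i)$ is minimal. Call $I$ \emph{isotropic} if $\sum_{i\in I}u_iy_i^2$ is isotropic modulo $p$. This means that $|I|\ge3$, or that $I=\{i,j\}$ and $-u_iu_j$ is a square.

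If $X_\bfa$ has a $\QQ_p$-point, then by smoothness it has one with no zero coordinate, and the valuations of its coordinates give an attained isotropic set. Conversely, let $I$ be attained and isotropic, and suppose that it omits one of $0,1,2,3$, say $3$. Put $y_2=1$ and $y_3=y_0y_1$. The remaining equation, divided by a power of $p$, reduces to $\sum_{i\in I}u_iy_i^2=0$. This has a non-singular solution with $y_2=1$, which lifts to a $\QQ_p$-point.

As in \cite[\S3]{MS20}, we sort by parity. Fix the $v_i$, let $E=\{i\le3:v_i\equiv v_4\bmod2\}$, and let $\rho$ be the probability over the $u_i$ that $X_\bfa(\QQ_p)=\emptyset$. We ignore attained sets of size one. Up to symmetry there are four cases.
\begin{enumerate}
\item[(a)] $E\supset\{0,2\}$. Then $\{0,2,4\}$ is attained and $\rho=0$.
\item[(b)] $E=\{0,1\}$. If $\delta<0$, then $\{0,1,4\}$ is attained and $\rho=0$. If $\delta=0$, the attained sets are $\{0,4\}$ and $\{1,4\}$, so $\rho=1/4$. If $\delta>0$, they are these two and $\{2,3\}$, so $\rho=1/8$.
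\item[(c)] $E=\{0\}$, so $\delta$ is odd. If $\delta>0$, then $\{1,2,3\}$ is attained and $\rho=0$. If $\delta<0$, the attained sets are $\{0,4\}$, $\{1,2\}$ and $\{1,3\}$, so $\rho=1/8$.
\item[(d)] $E=\emptyset$. If $\delta\ne0$, then $\{1,2,3\}$ or $\{0,1,2\}$ is attained and $\rho=0$. If $\delta=0$, rescale so that $(v_i)=(0,0,0,0,1)$. By Lemma~\ref{lem:local} and the attained sets $\{0,2\}$, $\{0,3\}$, there is a point unless $u_0u_1\equiv u_2u_3\bmod p$ and both $-u_0u_2$ and $-u_0u_3$ are non-squares. In that event
\[
u_0(fx^2+gy^2)\equiv(u_0s^2+u_2t^2)(u_0x^2+u_3y^2)\not\equiv0\bmod p
\]
for all primitive pairs $(s,t)$ and $(x,y)$, so \eqref{eq:conic} is insoluble. Thus $\rho=1/(4p-4)$.
\end{enumerate}

To average, write $v_i=e_i+2k_i$ with $e_i\in\{0,1\}$. The $e_i$ and $k_i$ are independent, with laws $q^{e}/(1+q)$ and $(1-q^2)q^{2k}$. The variable $K=k_0+k_1-k_2-k_3$ is symmetric about $0$, and it equals $j\ge0$ with probability
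\[
P_j=(1-q^2)^4\sum_{n\ge0}(n+1)(n+j+1)q^{4n+2j}.
\]
In particular,
\[
P_0=\frac{(1-q^2)(1+q^4)}{(1+q^2)^3},\qquad P_1=\frac{2q^2(1-q^2)}{(1+q^2)^3},
\]
and $K>0$ with probability $R=(1-P_0)/2$. In the following table, the weight of a row is $(1+q)^5$ times the probability of its parity patterns and their images under symmetry.
\[
\begin{array}{c|c|c|c}
(e_0,\dots,e_4)&\text{weight}&\delta&\text{mean of }\rho\\ \hline
(0,0,1,1,0)&2q^2&2K-2&(R+P_1)/8\\
(1,1,0,0,1)&2q^3&2K+2&(1-R+2P_1)/8\\
(1,0,0,0,1)&4q^2&2K+1&R/8\\
(0,1,1,1,0)&4q^3&2K-1&(1-R)/8\\
(0,0,0,0,1),\ (1,1,1,1,0)&q+q^4&2K&P_0/(4p-4)
\end{array}
\]
Summing weight times mean and dividing by $(1+q)^5$ gives $1-\sigma_p$.
\end{proof}

\begin{remark}\label{rem:densities}
The expansion in \cite[Prop.~3.2]{MS20} begins $1-1/(2p^2)$. One source of disagreement is that \cite[Prop.~3.1]{MS20} lists the insoluble surfaces of case (d) only for $p=3$. They exist for every odd $p$. For instance, $X_{(1,1,1,8,7)}$ has no $\QQ_7$-point.
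\end{remark}

\section{Proof of Theorem~\ref{thm:local}}\label{sec:sieve}

We use the sieve of Ekedahl \cite{Eke91} and Poonen--Stoll \cite{PS99}, in a case where its tail estimate is immediate. Let $Z_p\subset\FF_p^5$ be the set where two coordinates vanish or $a_4=d=0$. It has $O(p^3)$ elements, so Lemma~\ref{lem:local} gives $\sigma_p=1+O(p^{-2})$. Every factor of $\sigma$ is positive by \eqref{eq:easy}, and hence $\sigma>0$.

On $\{\Delta\ne0\}$, solubility over $\QQ_p$ is an open condition by the implicit function theorem, and a closed one by compactness of $\PP^4(\QQ_p)$. The soluble $\bfa\in\ZZ_p^5\setminus p\ZZ_p^5$ therefore form a set whose boundary has measure zero. Its measure is $(1-p^{-5})\sigma_p$, since solubility is unchanged by scaling $\bfa$.

Fix $M\ge2$. Consider the integer vectors in $[-B,B]^5$ with $\Delta\ne0$ which are soluble over $\RR$, and are primitive and soluble at every $p\le M$. By equidistribution in residue classes, their number is asymptotic to
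\[
32B^5\sigma_\infty\prod_{p\le M}(1-p^{-5})\sigma_p.
\]
If such a vector is imprimitive or insoluble at some $p>M$, then it reduces into $Z_p$. In particular $p$ divides a non-zero coordinate, so $p\le B$. The number of these vectors is
\[
\ll\sum_{M<p\le B}p^3(B/p)^5\ll B^5/M.
\]
Letting $B\to\infty$ and then $M\to\infty$ proves the theorem. \qed

\section{Brauer groups of order four}\label{sec:four}

\begin{proposition}\label{prop:four}
We have $N_4(B)=\dfrac{60}{\pi^2\zeta(3)}B^3+O(B^{5/2})$.
\end{proposition}

\begin{proof}
We must count the vectors in case (ii) of Proposition~\ref{prop:Br}, where local solubility is automatic. For $Y\ge1$, let $N^*(Y)$ count such vectors in $[-Y,Y]^5$, primitive or not. Their first four coordinates are uniquely of the form
\[
(mb_0^2,\ mb_1^2,\ -mb_2^2,\ -mb_3^2),
\]
with $m$ squarefree of either sign and $b_i\ge1$. The number of such quadruples is
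\[
2\sum_{1\le m\le Y}\mu^2(m)\big\lfloor\sqrt{Y/m}\big\rfloor^4
=\frac{2\zeta(2)}{\zeta(4)}Y^2+O(Y^{3/2})=\frac{30}{\pi^2}Y^2+O(Y^{3/2}).
\]
If $d=0$, then $b_3=b_0b_1/b_2$, so this excludes only $\ll\sum_m(Y/m)^{3/2}\ll Y^{3/2}$ quadruples. For each of the others, $a_4$ must avoid zero and one square class, which leaves $2Y+O(Y^{1/2})$ values. Hence
\[
N^*(Y)=\frac{60}{\pi^2}Y^3+O(Y^{5/2}).
\]
The conditions are invariant under scaling, so $N_4(B)=\sum_{k\le B}\mu(k)N^*(B/k)$. The proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:Br}}\label{sec:one}

It remains to count the surfaces with trivial Brauer group.

\begin{proposition}\label{prop:upper}
We have $N_1(B)\ll B^3(\log B)^4$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Br} and symmetry, it suffices to count the $\bfa\in\sF(B)$ for which $|a_0a_4d|$ is a square. Write $(a_0,a_2)=h(b,c)$ with $h\ge1$ and $\gcd(b,c)=1$, and put
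\[
m=\max(|b|,|c|)\le B,\qquad e=d/h=ba_1-ca_3.
\]
The condition says that $|ba_4e|$ is a square. Given $b$, $c$ and $a_4$, there are
\begin{itemize}
\item at most $B/m$ choices of $h$;
\item $O\big(\sqrt{mB/\kappa(ba_4)}\big)$ choices of $e$, because $|e|\le2mB$ and $|e|$ is $\kappa(ba_4)$ times a non-zero square;
\item for each $e$, at most $1+2B/m\le3B/m$ choices of $(a_1,a_3)$, because any two differ by an integer multiple of $(c,b)$.
\end{itemize}
Multiply these bounds and use $\sum_{c}m^{-3/2}\ll|b|^{-1/2}$. This gives
\[
N_1(B)\ll B^{5/2}\sum_{1\le b,\,a_4\le B}\frac1{\sqrt{b\,\kappa(ba_4)}}.
\]
Now separate the squarefree parts, as in \cite[\S6]{MS20}. With $r=\gcd(\kappa(b),\kappa(a_4))$, write $\kappa(b)=rk$ and $\kappa(a_4)=r\ell$. Then $b=rku^2$, $a_4=r\ell v^2$ and $\kappa(ba_4)=k\ell$. There are at most $\sqrt{B/(r\ell)}$ values of $v\ge1$, so
\[
N_1(B)\ll B^{5/2}\sum_{r,k,\ell,u\le B}\frac{\sqrt{B/(r\ell)}}{ku\sqrt{r\ell}}
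=B^3\Big(\sum_{n\le B}\frac1n\Big)^4\ll B^3(\log B)^4.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:lower}
We have $N_1(B)\gg B^3\log B$.
\end{proposition}

\begin{proof}
Take positive integers $h,k,m,u,v$ with $\gcd(h,k)=\gcd(u,v)=1$ and with $h$, $k$, $mu^2$, $mv^2$ at most $B/2$. Put
\[
\bfa=(h,\ k,\ -h,\ -k-mv^2,\ mu^2).
\]
Then $d=-hmv^2$, so $\bfa\in\sF(B)$ and $-a_0a_4d=(hmuv)^2$. Moreover $X_\bfa$ contains $(1:0:1:0:0)$. By Proposition~\ref{prop:Br}, the vector $\bfa$ is counted by $N_1(B)$. Different choices give different vectors, and the number of choices is $\gg B^2\sum_{m\le B/2}B/m\gg B^3\log B$.
\end{proof}

By Proposition~\ref{prop:Br}, the count in Theorem~\ref{thm:local} equals $N_1(B)+N_2(B)+N_4(B)$. The first and last terms are $o(B^5)$ by Propositions~\ref{prop:upper} and~\ref{prop:four}. This gives the asymptotic formula for $N_2(B)$ and completes the proof of Theorem~\ref{thm:Br}. \qed

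\section{Proof of Theorems~\ref{thm:HP} and~\ref{thm:WA}}\label{sec:BM}

Let $\alpha$ be the class \eqref{eq:alpha}.

\begin{lemma}\label{lem:both}
Let $\bfa\in\sF(B)$, and let $p$ be a prime dividing $\kappa(d)$ but not $2a_0a_1a_4$. Then $\inv_p\alpha$ takes both values $0$ and $1/2$ on $X_\bfa(\QQ_p)$.
\end{lemma}

\begin{proof}
Since $a_2a_3\equiv a_0a_1\bmod p$, all five coefficients are units at $p$. Let $c\in\FF_p^*$. The binary form $f$ is non-degenerate modulo $p$, so $f(s,t)\equiv c\bmod p$ for some integers $s,t$, and we may take $t\ne0$. By \eqref{eq:fg}, $g(s,t)\equiv a_3c/a_0$ is also a unit. The conic \eqref{eq:conic} over $(s:t)$ thus has unit coefficients, and so has a $\QQ_p$-point. As $\gamma_f$ has odd valuation, the value of $\alpha$ at this point is given by the Hilbert symbol
\[
(f(s,t),\gamma_f)_p=\Big(\frac cp\Big).
\]
Both signs occur as $c$ varies.
\end{proof}

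The theorem of Colliot-Th\'el\`ene \cite[Thm.~2]{CT90} and Salberger \cite{Sal86} that we need is the following. If $X\to\PP^1_\QQ$ is a smooth projective conic bundle surface with four singular geometric fibres and $X(\bfA_\QQ)^{\Br}\ne\emptyset$, then $X(\QQ)\neq\emptyset$.

Suppose that $X_\bfa(\bfA_\QQ)\ne\emptyset$ and $\kappa(d)\nmid2a_0a_1a_4$. Then Lemma~\ref{lem:both} applies at some prime $p$. Changing the $p$-component of an adelic point shows that $\sum_v\inv_v\alpha$ takes both values $0$ and $1/2$. Because it takes the value $1/2$, weak approximation fails and $\alpha$ is non-zero in $\Br X_\bfa/\Br\QQ$. If this group has order four, Proposition~\ref{prop:Br} supplies a rational point. Otherwise $\alpha$ generates it, so the value $0$ shows that $X_\bfa(\bfA_\QQ)^{\Br}\ne\emptyset$, and again there is a rational point.

Every vector counted in Theorem~\ref{thm:HP} or Theorem~\ref{thm:WA} therefore satisfies
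\[
\kappa(d)\mid2a_0a_1a_4.
\]
There are $O(B^3)$ choices of $a_0,a_1,a_4$. For each of them, the divisor bound leaves $O(B^{\varepsilon/2})$ values of $\kappa(d)$, and hence $O(B^{1+\varepsilon/2})$ values of $d$, since $|d|\le2B^2$. Finally, $a_2a_3=a_0a_1-d$ is non-zero, so the divisor bound leaves $O(B^{\varepsilon/2})$ pairs $(a_2,a_3)$. The total is $O(B^{4+\varepsilon})$, which proves both theorems. \qed

\end{document}
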